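\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tnu}{\widetilde{\nu}}

\begin{document}

\title{A short proof of well-posedness for nonlocal Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foghem and Kassmann proved that the inhomogeneous nonlocal Neumann problem is
well posed for four classes of fully supported L\'evy kernels and bounded open
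sets. We give one elementary proof for all four classes. It uses neither
compact embeddings nor estimates near the boundary. The Poincar\'e inequality
follows from the fact that the third iterate of the truncated kernel is
continuous and positive. As a by-product, the theorem holds for every fully
supported symmetric L\'evy kernel on every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Let $\Omega\subset\R^d$ be nonempty, open and bounded. This note concerns the
complement value problem
\begin{align}\label{eq:N}\tag{$N$}
Lu=f \text{ in } \Omega, \qquad \cN u=g \text{ on } \Omega^c=\R^d\setminus\Omega,
\end{align}
for the operators
\begin{align*}
Lu(x)=\operatorname{p.v.}\int_{\R^d}\big(u(x)-u(y)\big)k(x,y)\dd y,\qquad
\cN u(y)=\int_\Omega\big(u(y)-u(x)\big)k(x,y)\dd x .
\end{align*}
The kernel $k$ is symmetric and measurable, and there is $\Lambda\ge1$ with
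\begin{align}\label{eq:E}\tag{E}
\Lambda^{-1}\nu(x-y)\le k(x,y)\le\Lambda\,\nu(x-y)\qquad(x\neq y),
\end{align}
where $\nu:\R^d\setminus\{0\}\to[0,\infty)$ is measurable, has full support,
and satisfies
\begin{align}\label{eq:L}\tag{L}
\nu(h)=\nu(-h),\qquad \int_{\R^d}(1\wedge|h|^2)\,\nu(h)\dd h<\infty .
\end{align}

The main existence result of Foghem and Kassmann is
\cite[Theorem~4.11]{FoKa24}. It deals with data $f\in L^2(\Omega)$ and
$g\in L^2(\Omega^c,\tnu^{-1})$, where $\tnu$ is a weight built from $\nu$. It
says that \eqref{eq:N} has a weak solution exactly when
$\int_\Omega f+\int_{\Omega^c}g=0$, and that, modulo constants, the solution is
unique and depends continuously on the data. The pair $(\nu,\Omega)$ is
required to lie in one of four classes. In the class $\mathcal A_0$, the
function $\nu$ is unimodal, that is, radial and almost decreasing. In the other
three, $\nu$ is not integrable, and one assumes an extension operator
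($\mathcal A_1$), or a Lipschitz boundary and a sufficiently singular radial
kernel ($\mathcal A_2$), or ($\mathcal A_3$) that
\begin{align}\label{eq:A3}
\inf_{a\in\partial\Omega}\ \int_{\{x\in\Omega\,:\,\operatorname{dist}(x,\partial\Omega)>\delta\}}
\nu(x-a)\dd x\longrightarrow\infty\qquad\text{as }\delta\to0 .
\end{align}

The difficulty of the theorem lies in the Poincar\'e inequality. This is
immediate for $\mathcal A_0$. For the other classes, \cite[Section~3]{FoKa24}
obtains it by contradiction from a compact embedding. That embedding rests on
the local compactness theorem of Jarohs and Weth \cite{JW20}, a diagonal
argument, a cut-off estimate, and two estimates near $\partial\Omega$, one of
which is adapted from Ponce \cite{Pon04}.

\medskip

This note contributes the following.
\begin{enumerate}[(a)]
\item All of these steps are replaced by one observation: three jumps inside
$\Omega$, each weighted by $1\wedge\nu$, join any two points of $\Omega$ with a
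total weight that is bounded below (Lemma~\ref{lem:three}). The Poincar\'e
inequality then follows from the triangle inequality
(Theorem~\ref{thm:poincare}).
\item We recover \cite[Theorem~4.11]{FoKa24} in full, together with its
variants \cite[Theorems~4.9 and~4.12]{FoKa24}. See Theorem~\ref{thm:main} and
Remark~\ref{rem:variants}.
\item The hypothesis $(\nu,\Omega)\in\mathcal A_i$ is not needed, and the
constant in the estimate is given by a formula.
\end{enumerate}
Besides basic integration theory, the proof uses only the continuity of
translations in $L^1(\R^d)$ and the Riesz representation theorem. The results
of \cite{FoKa24} on compactness, on spectra and on the passage to local
problems are separate statements, which we do not address.

\subsection{Related literature}

The operator $\cN$ goes back to Dipierro, Ros-Oton and Valdinoci
\cite{DROV17}, and the energy space to Felsinger, Kassmann and Voigt
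\cite{FKV15}. The compactness proof described above also appears in
\cite[Theorem~3.91]{Fog20}. It is the only earlier proof known to us that
covers all four classes. Further Poincar\'e inequalities, for instance for
nontrivial unimodal kernels on connected sets, are proved in
\cite[Section~7]{Fog25}. Frerick, Vollmann and Vu \cite{FVV22} treat general
measurable kernels. They deduce solvability from a Poincar\'e inequality, which
they study in \cite[Section~4]{FVV22}. This approach is extended to transition
kernels in \cite{FHV26}.

\medskip

The ideas behind our argument are classical. Bounding a variance along paths is
the method of Diaconis and Stroock \cite{DiSt91}, and a uniform lower bound for
an iterated kernel is Doeblin's condition for Markov chains. For nonlocal
forms, intermediate points are used to improve degenerate kernels in
\cite{ChSi20}, among other works. The closest precedents we know are the proofs
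of the Poincar\'e--Friedrichs inequality in \cite[Lemma~2.7]{FKV15} and
\cite[Proposition~1.7]{JW20}. They concern functions that vanish outside
$\Omega$ and use convolution powers of a truncated kernel on all of $\R^d$. From
there we take the truncation $1\wedge\nu$ and the Steinhaus-type fact that its
second iterate is continuous and positive on the diagonal. What we add is that,
under full support, the iteration can be confined to $\Omega$ and one more jump
gives positivity on all of $\overline\Omega\times\overline\Omega$.

\medskip

Section~\ref{sec:spaces} introduces the energy space,
Section~\ref{sec:poincare} proves the Poincar\'e inequality, and
Section~\ref{sec:existence} solves \eqref{eq:N}. The arguments in
Sections~\ref{sec:spaces} and~\ref{sec:existence} are the usual ones, compare
\cite{FKV15,FoKa24}. We include them so that the proof is complete.

\section{The L\'evy kernel and the energy space}\label{sec:spaces}

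In this section we fix the setting and show that the energy space is complete.
From now on, $\Omega$ is nonempty, open and bounded, \eqref{eq:E} and
\eqref{eq:L} hold, and $\nu$ has full support in the following sense. There are
no other assumptions.

\begin{definition}\label{def:support}
The function $\nu$ has \emph{full support} if the measure $\nu(h)\dd h$ gives
positive mass to every nonempty open subset of $\R^d$.
\end{definition}

This is weaker than positivity almost everywhere, so both readings of the term
are covered. Put $w=1\wedge\nu$ and $w(0)=0$. Then $w$ is even, $0\le w\le1$,
and $w\in L^1(\R^d)$ by \eqref{eq:L}. Full support means that
\begin{align}\label{eq:S}
\big|\{z\in U: w(x-z)>0\}\big|>0
\quad\text{for all $x\in\R^d$ and all nonempty open $U\subset\R^d$.}
\end{align}
As in \cite[Section~2.3]{FoKa24}, fix a nonempty open set $B\subset\Omega$, for
example $B=\Omega$, and let
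\begin{align*}
\tnu(y)=\int_B w(y-x)\dd x\qquad(y\in\R^d).
\end{align*}
By \eqref{eq:S}, this weight is positive everywhere.

\begin{definition}
The \emph{energy space} $V=V_\nu(\Omega|\R^d)$ consists of the measurable
functions $u:\R^d\to\R$, identified when equal almost everywhere, for which
\begin{align*}
\|u\|_V^2=\|u\|^2_{L^2(\Omega)}+|u|_V^2<\infty,\quad\text{where}\quad
|u|_V^2=\int_\Omega\int_{\R^d}\big(u(x)-u(y)\big)^2\nu(x-y)\dd y\dd x .
\end{align*}
We write $u_\Omega=|\Omega|^{-1}\int_\Omega u$ and
$V^\perp=\{u\in V: u_\Omega=0\}$.
\end{definition}

\begin{lemma}\label{lem:space}
The space $V$ is a Hilbert space. With $C_T=(2+2\|w\|_{L^1})^{1/2}$ one has
\begin{align}\label{eq:trace}
\|u\|_{L^2(\R^d,\tnu)}\le C_T\|u\|_V\qquad(u\in V).
\end{align}
\end{lemma}

\begin{proof}
Multiply $u(y)^2\le2u(x)^2+2(u(x)-u(y))^2$ by $w(x-y)$ and integrate over
$(x,y)\in B\times\R^d$. This gives \eqref{eq:trace}. Since $\tnu>0$, it follows
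that $\|\cdot\|_V$ is a norm, and it clearly comes from a scalar product.

Let $(u_n)$ be a Cauchy sequence in $V$. By \eqref{eq:trace} it converges in
$L^2(\R^d,\tnu)$, so a subsequence $(u_{n_j})$ converges almost everywhere on
$\R^d$ to some $u$. Fatou's lemma gives
$\|u_n-u\|_V\le\liminf_j\|u_n-u_{n_j}\|_V$. Hence $u\in V$ and $u_n\to u$ in
$V$.
\end{proof}

\section{Iterated kernels and Poincar\'e inequality}\label{sec:poincare}

This section takes the place of the compactness theory in
\cite[Section~3]{FoKa24}. For $x,y\in\R^d$, the weights of two and of three
jumps through $\Omega$ are
\begin{align*}
K_2(x,y)&=\int_\Omega w(x-z)\,w(z-y)\dd z,\\
K_3(x,y)&=\int_\Omega\int_\Omega w(x-z)\,w(z-z')\,w(z'-y)\dd z'\dd z
=\int_\Omega w(x-z)\,K_2(z,y)\dd z .
\end{align*}

\begin{lemma}\label{lem:three}
The number $\kappa=\inf_{\Omega\times\Omega}K_3$ is positive.
\end{lemma}

\begin{proof}
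Let $\tau(h)=\|w(\cdot+h)-w\|_{L^1}$, which tends to $0$ as $h\to0$. In the
products of $w$ that define $K_2$ and $K_3$, the variable $x$ occurs only in
the first factor, $y$ occurs only in the last, and all factors lie in $[0,1]$.
Thus
\begin{align*}
|K_n(x+h,y+h')-K_n(x,y)|\le|\Omega|^{n-2}\big(\tau(h)+\tau(h')\big)\qquad(n=2,3),
\end{align*}
so both kernels are continuous on $\R^d\times\R^d$.

Let $x,y\in\overline\Omega$. By \eqref{eq:S} we have
$K_2(y,y)=\int_\Omega w(y-z)^2\dd z>0$. Hence $K_2(\cdot,y)>0$ on an open ball
around $y$. This ball meets $\Omega$ in a nonempty open set $U$, and
\eqref{eq:S} gives
\begin{align*}
K_3(x,y)\ge\int_U w(x-z)\,K_2(z,y)\dd z>0 .
\end{align*}
So $K_3$ is continuous and positive on the compact set
$\overline\Omega\times\overline\Omega$.
\end{proof}

\begin{theorem}[Poincar\'e inequality]\label{thm:poincare}
Let $C_P=9|\Omega|/(2\kappa)$. Every $u\in L^2(\Omega)$ satisfies
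\begin{align*}
\|u-u_\Omega\|^2_{L^2(\Omega)}\le C_P\,\cE_\Omega(u,u),\quad\text{where}\quad
\cE_\Omega(u,u)=\int_\Omega\int_\Omega\big(u(x)-u(y)\big)^2\nu(x-y)\dd y\dd x .
\end{align*}
\end{theorem}

\begin{proof}
Multiply the inequality
\begin{align*}
\big(u(x)-u(y)\big)^2\le
3\big(u(x)-u(z)\big)^2+3\big(u(z)-u(z')\big)^2+3\big(u(z')-u(y)\big)^2
\end{align*}
by $w(x-z)w(z-z')w(z'-y)$ and integrate over $(x,z,z',y)\in\Omega^4$. In each
term on the right, bound the factor $w$ that has the same two variables as the
difference by $\nu$, and bound the other two factors by $1$. Each of the three
terms then contributes at most $3|\Omega|^2\cE_\Omega(u,u)$. Therefore
\begin{align*}
9|\Omega|^2\cE_\Omega(u,u)
&\ge\int_\Omega\int_\Omega\big(u(x)-u(y)\big)^2K_3(x,y)\dd y\dd x\\
&\ge\kappa\int_\Omega\int_\Omega\big(u(x)-u(y)\big)^2\dd y\dd x
=2\kappa|\Omega|\,\|u-u_\Omega\|_{L^2(\Omega)}^2 .\qedhere
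\end{align*}
\end{proof}

The next remark and example are not used later.

\begin{remark}\label{rem:ae}
If $\nu>0$ almost everywhere, which is how \cite{Fog25} describes full support,
then even Lemma~\ref{lem:three} can be skipped. Choose $\varepsilon>0$ so small
that $Z=\{h\in\Omega-\Omega:\nu(h)<\varepsilon\}$ has measure at most
$|\Omega|/4$. Let $u_\Omega=0$. Using $(u(x)-u(y))^2\le2u(x)^2+2u(y)^2$ where
$x-y\in Z$, we obtain
\begin{align*}
2|\Omega|\,\|u\|^2_{L^2(\Omega)}=\int_\Omega\int_\Omega\big(u(x)-u(y)\big)^2\dd y\dd x
\le\varepsilon^{-1}\cE_\Omega(u,u)+4|Z|\,\|u\|^2_{L^2(\Omega)} .
\end{align*}
Absorbing the last term gives the Poincar\'e inequality with constant
$(\varepsilon|\Omega|)^{-1}$.
\end{remark}

\begin{example}
Under Definition~\ref{def:support}, two jumps are not enough in
Lemma~\ref{lem:three}, even in the class $\mathcal A_3$. Let
$\Omega=(-1,1)\subset\R$. Split $(0,\frac12)$ into two measurable sets, each of
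which has positive measure in every subinterval, see \cite{Rud83}. One of them,
call it $S$, satisfies $\int_Sh^{-2}\dd h=\infty$. Let $\sigma=1$ on
$S\cup(-S)$, let $\sigma=-1$ on the rest of $(-\frac12,\frac12)$, let
$\sigma(\frac12)=0$, and extend $\sigma$ to $\R$ by $\sigma(h+1)=-\sigma(h)$.
Then $\nu(h)=h^{-2}\mathbf 1_{\{\sigma=1\}}(h)$ has full support and satisfies
\eqref{eq:L} and \eqref{eq:A3}. However, $\nu$ vanishes on a set of positive
measure in every interval. Moreover $w(h)w(h+1)=0$ for all $h$, so
$K_2(\frac12,-\frac12)=0$.
\end{example}

\section{Existence of weak solutions}\label{sec:existence}

We first solve the problem for an arbitrary continuous linear form and then
insert the data $f$ and $g$. The bilinear form associated with \eqref{eq:N} is
\begin{align*}
\cE(u,v)=\frac12\iint_{(\Omega^c\times\Omega^c)^c}
\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\,k(x,y)\dd x\dd y\qquad(u,v\in V).
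\end{align*}
The indicator function of $(\Omega^c\times\Omega^c)^c$ lies between
$\mathbf 1_\Omega(x)$ and $\mathbf 1_\Omega(x)+\mathbf 1_\Omega(y)$. Since $\nu$
is even, \eqref{eq:E} gives
\begin{align}\label{eq:comparable}
(2\Lambda)^{-1}|u|_V^2\le\cE(u,u)\le\Lambda|u|_V^2 .
\end{align}
For $\ell\in V'$ we consider the two problems
\begin{alignat}{3}
&\text{find } u\in V &\quad&\text{with } \cE(u,v)=\ell(v) &\quad&\text{for all } v\in V,
\label{eq:V}\tag{$V$}\\
&\text{find } u\in V^\perp &&\text{with } \cE(u,v)=\ell(v) &&\text{for all } v\in V^\perp .
\label{eq:Vperp}\tag{$V^\perp$}
\end{alignat}

\begin{theorem}\label{thm:abstract}
Let $\ell\in V'$ and $C_0=2\Lambda(1+C_P)$.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:Vperp} has exactly one solution $u$, and
$\|u\|_V\le C_0\|\ell\|_{V'}$.
\item Problem \eqref{eq:V} has a solution if and only if $\ell(1)=0$. In that
case its solutions are exactly the functions $u+c$ with $c\in\R$.
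\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\cE_\Omega(v,v)\le|v|_V^2$, Theorem~\ref{thm:poincare} and
\eqref{eq:comparable} give
\begin{align*}
\|v\|_V^2\le(1+C_P)|v|_V^2\le C_0\,\cE(v,v)\le C_0\Lambda\|v\|_V^2\qquad(v\in V^\perp).
\end{align*}
Thus $\cE$ is an equivalent scalar product on the closed subspace $V^\perp$ of
the Hilbert space $V$. The Riesz representation theorem yields the unique
solution $u$. The estimate follows from
$\|u\|_V^2\le C_0\,\cE(u,u)=C_0\,\ell(u)$.

(ii) Constants belong to $V$ and $\cE(\cdot,1)=0$, so $\ell(1)=0$ is necessary.
If $\ell(1)=0$, neither side of the equation changes when a constant is added
to the unknown or to the test function. Hence $u'\in V$ solves \eqref{eq:V} if
and only if $u'-u'_\Omega$ solves \eqref{eq:Vperp}, that is, if and only if
$u'-u'_\Omega=u$.
\end{proof}

Following \cite[Definition~4.3]{FoKa24}, a \emph{weak solution} of \eqref{eq:N}
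is a solution of \eqref{eq:V} for
\begin{align}\label{eq:ell}
\ell(v)=\int_\Omega f(x)v(x)\dd x+\int_{\Omega^c}g(y)v(y)\dd y .
\end{align}
The next statement is \cite[Theorem~4.11]{FoKa24}, without the hypothesis
$(\nu,\Omega)\in\mathcal A_i$.

\begin{theorem}[Well-posedness of the Neumann problem]\label{thm:main}
Let $\Omega\subset\R^d$ be nonempty, open and bounded. Assume \eqref{eq:E} and
\eqref{eq:L}, and let $\nu$ have full support. Let $f\in L^2(\Omega)$ and
$g\in L^2(\Omega^c,\tnu^{-1})$, and define $\ell$ by \eqref{eq:ell}.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:Vperp} has exactly one solution $u$, and
\begin{align}\label{eq:estimate}
\|u\|_V\le C\big(\|f\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega^c,\tnu^{-1})}\big).
\end{align}
The constant $C=C_0C_T$ depends only on $d$, $\Omega$, $\Lambda$ and $\nu$.
\item Problem \eqref{eq:N} has a weak solution if and only if
\begin{align}\tag{$C$}
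\int_\Omega f(x)\dd x+\int_{\Omega^c}g(y)\dd y=0 .
\end{align}
In that case the weak solutions are exactly the functions $u'=u+c$ with
$c\in\R$, and $u'-u'_\Omega$ satisfies \eqref{eq:estimate}.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:trace}, both integrals in
\eqref{eq:ell} converge absolutely for every $v\in V$, and
$\|\ell\|_{V'}\le\|f\|_{L^2(\Omega)}+C_T\|g\|_{L^2(\Omega^c,\tnu^{-1})}$. Now
apply Theorem~\ref{thm:abstract} and note that $C_T\ge1$.
\end{proof}

\begin{remark}\label{rem:variants}
The two other versions of the theorem in \cite{FoKa24} follow in the same
generality.
\begin{enumerate}[(i)]
\item Let $T=\{v|_{\Omega^c}:v\in V\}$ be the trace space, normed by
$\|\varphi\|_T=\inf\{\|v\|_V: v|_{\Omega^c}=\varphi\}$. For $f\in V'$ and
$g\in T'$ put $\ell(v)=\langle f,v\rangle+\langle g,v|_{\Omega^c}\rangle$. Then
$\|\ell\|_{V'}\le\|f\|_{V'}+\|g\|_{T'}$, and Theorem~\ref{thm:abstract} gives
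\cite[Theorem~4.9]{FoKa24}.
\item For $g\in L^2(\Omega^c,\tnu)$ one has
$\|g\tnu\|_{L^2(\Omega^c,\tnu^{-1})}=\|g\|_{L^2(\Omega^c,\tnu)}$.
Theorem~\ref{thm:main} with the Neumann datum $g\tnu$ gives
\cite[Theorem~4.12]{FoKa24}.
\end{enumerate}
\end{remark}

\begin{example}
The kernel $\nu(h)=|h|^2e^{-|h|^2}$ is integrable and not almost decreasing.
Hence $(\nu,\Omega)$ lies in none of the classes
$\mathcal A_0,\dots,\mathcal A_3$, whatever $\Omega$ is.
Theorem~\ref{thm:main} applies to it on every nonempty bounded open set.
\end{example}

\end{document}
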